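# A direct proof of the metric theorem for graph causal Wasserstein distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Obłój and Tuchiluș proved that the causal Wasserstein discrepancy of a directed acyclic graph is a metric, for every choice of state spaces, exactly when the graph is transitively closed. We give a short proof that uses only disintegration and the sampling of a kernel from a uniform random variable. We glue two couplings, sample the middle variable last at each vertex, and freeze the noise used to sample it. For the converse we give a counterexample on eight points.

## 1. The theorem

Let $G$ be a directed acyclic graph (DAG) on $\{1,\dots,n\}$, labelled so that each edge goes from a smaller to a larger vertex. Write $P(i)$ for the set of parents of $i$. The graph is *transitively closed* if
$$j\in P(i)\quad\Longrightarrow\quad P(j)\subseteq P(i).$$

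Let $\mathcal X=\mathcal X_1\times\dots\times\mathcal X_n$ be a product of Polish spaces, let $d$ be any metric inducing its topology, and let $1\le p<\infty$. All kernels below are Borel probability kernels.

A probability measure $\mu$ on $\mathcal X$ is *$G$-compatible* if it factorises as
$$\mu(dx)=\prod_{i=1}^n\mu_i(dx_i\mid x_{P(i)}).$$
We fix such kernels for each compatible measure. Let $\mathcal P_p^G(\mathcal X)$ be the set of compatible measures with finite $p$-th moment.

A coupling $\pi$ of compatible measures $\mu,\nu$ is *$G$-causal* if, for some kernels $k_i$,
$$\pi(dx,dy)=\mu(dx)\prod_{i=1}^n k_i(dy_i\mid x_i,x_{P(i)},y_{P(i)}).\tag{1}$$
It is *$G$-bicausal* if the same also holds with the roles of $(x,\mu)$ and $(y,\nu)$ exchanged. This is [OT, Definition 2.4] written as a factorisation. It agrees with the original definition of Cheridito and Eckstein by [CE, Theorem 3.4]. Write $\Pi_G^{bc}(\mu,\nu)$ for the set of $G$-bicausal couplings, and put
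$$W_{G,p}(\mu,\nu)^p=\inf_{\pi\in\Pi_G^{bc}(\mu,\nu)}\int d(x,y)^p\,\pi(dx,dy).$$

**Theorem** (Obłój–Tuchiluș [OT, Theorem 3.2]).

**(a)** *If $G$ is transitively closed, then $W_{G,p}$ is a metric on $\mathcal P_p^G(\mathcal X)$.*

**(b)** *If $G$ is not transitively closed, there is a choice of $(\mathcal X,d)$ for which $W_{G,p}$ violates the triangle inequality on $\mathcal P_p^G(\mathcal X)$.*

### Previous work

Cheridito and Eckstein [CE] introduced $W_{G,p}$ and verified all the metric axioms except the triangle inequality. They gave a numerical counterexample to that inequality for the graph $1\to2\to3$.

The difficulty in (a) is that the gluing of two bicausal couplings need not be bicausal, even when $G$ is transitively closed [OT, Theorem 4.11]. To my knowledge, the only previous proof of (a) is that of [OT, §§6.2–6.3]. It has four stages.

1. A theorem of Beiglböck, Pammer and Schrott [BPS, Theorem 2.3] represents a measurable family of couplings by measure-preserving Borel bijections between enlarged spaces. It rests on a parametrised isomorphism theorem for measure spaces.
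2. Two lemmas on "biadapted" bijections and an induction over the graph lift each bicausal coupling to a $G$-biadapted bijection.
3. These bijections are composed, which gives a gluing lemma for lifted couplings.
4. A conditional independence argument on an auxiliary graph with $2n$ vertices shows that each lifted coupling is a mixture of bicausal couplings.

### What is new

The contribution here is a simpler proof of the same theorem, in full generality. We show directly that the ordinary gluing of two bicausal couplings is a mixture of bicausal couplings. Stages 1–3 are not needed, so there are no lifted couplings, bijections or isomorphism theorems.

We keep one idea from stage 4 of [OT], which is to condition on the noise that generates an auxiliary variable. This is akin to the classical representation of a behaviour strategy as a mixture of pure strategies [Ku]. The new observation is that the middle variable of the gluing can itself serve as the auxiliary variable. The conditional independence argument then reduces to one substitution in a kernel.

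Our example for (b) uses the mechanism of [CE, Appendix B] and [OT, Example 6.1]: the middle measure stores its first coordinate in its second. It needs eight points instead of twelve, and eight is the minimum.

No result of [OT] is used in the proofs.

## 2. Preliminaries

We use two textbook facts about kernels between Polish spaces.

**(D) Disintegration** [BS, Proposition 7.27]. If $K(da,db\mid s)$ is a kernel with first marginal $K'(da\mid s)$, there is a kernel $L$ such that $K(da,db\mid s)=K'(da\mid s)\,L(db\mid s,a)$ for every $s$.

**(R) Randomisation** [Ka, Lemma 4.22]. If $K(da\mid s)$ is a kernel and $U$ is uniform on $[0,1]$, there is a Borel map $f$ such that $f(s,U)$ has law $K(\cdot\mid s)$ for every $s$.

We also use the vertex-by-vertex form of bicausality, which holds for every DAG. It is [CE, Corollary 3.5] with "almost every" replaced by "every". We include the proof for completeness.

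**Lemma.** *Let $\mu,\nu$ be $G$-compatible. A probability measure $\pi$ on $\mathcal X\times\mathcal X$ belongs to $\Pi_G^{bc}(\mu,\nu)$ if and only if*
$$\pi(dx,dy)=\prod_{i=1}^n\pi_i(dx_i,dy_i\mid x_{P(i)},y_{P(i)}),\tag{2}$$
*where, for every $(x_{P(i)},y_{P(i)})$, the kernel $\pi_i$ has marginals $\mu_i(\cdot\mid x_{P(i)})$ and $\nu_i(\cdot\mid y_{P(i)})$.*

*Proof.* By (D), the kernels $\pi_i$ with first marginal $\mu_i$ are exactly those of the form $\mu_ik_i$. The $\mu_i$ do not involve $y$, so Fubini's theorem gives $\prod_i(\mu_ik_i)=\mu\prod_ik_i$. Hence $\pi$ has the form (1) if and only if it has a factorisation (2) with first marginals $\mu_i$. Together with the symmetric statement, this proves "if".

Conversely, a bicausal $\pi$ has one factorisation $(\pi_i)$ with first marginals $\mu_i$, and another, $(\pi_i')$, with second marginals $\nu_i$. Both $\pi_i$ and $\pi_i'$ are versions of the conditional law of the $i$-th pair given the earlier pairs, so they agree $\pi$-almost surely. On the Borel set of parent values where they differ, replace $\pi_i$ by $\mu_i\otimes\nu_i$. The result is a version of the same conditional law and has the required marginals everywhere. ∎

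## 3. Proof of (a)

By the Lemma, $\mu\otimes\nu$ is bicausal, so $W_{G,p}$ is finite on $\mathcal P_p^G(\mathcal X)$. It is symmetric by definition. Taking $k_i=\delta_{x_i}$ in (1) gives $W_{G,p}(\mu,\mu)=0$. Since $W_{G,p}$ dominates the ordinary Wasserstein distance, $W_{G,p}(\mu,\nu)=0$ implies $\mu=\nu$.

For the triangle inequality, take $\pi\in\Pi_G^{bc}(\mu,\nu)$ and $\rho\in\Pi_G^{bc}(\nu,\eta)$, with kernels $\pi_i$ and $\rho_i$ as in the Lemma.

**Step 1. Glue at each vertex.** Write $s=(x_{P(i)},y_{P(i)},z_{P(i)})$. Use (D) to write $\rho_i=\nu_i\ell_i$, and set
$$\gamma_i(dx_i,dy_i,dz_i\mid s)=\pi_i(dx_i,dy_i\mid x_{P(i)},y_{P(i)})\;\ell_i(dz_i\mid y_i,y_{P(i)},z_{P(i)}).$$
This kernel has $(x_i,y_i)$-marginal $\pi_i$ and $(y_i,z_i)$-marginal $\rho_i$. Its $(x_i,z_i)$-marginal $\kappa_i$ therefore satisfies
$$\kappa_i(\cdot\mid s)\ \text{ couples }\ \mu_i(\cdot\mid x_{P(i)})\ \text{ and }\ \eta_i(\cdot\mid z_{P(i)}),\quad\text{whatever the value of }y_{P(i)}.\tag{3}$$

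**Step 2. Sample the middle variable last.** Use (D) to write
$$\gamma_i=\kappa_i(dx_i,dz_i\mid s)\,m_i(dy_i\mid s,x_i,z_i).$$
Let $f_i$ and $g_i$ be the maps that (R) provides for $\kappa_i$ and $m_i$. Let $U_1,\dots,U_n,V_1,\dots,V_n$ be independent and uniform on $[0,1]$. For $i=1,\dots,n$ in turn, put $S_i=(X_{P(i)},Y_{P(i)},Z_{P(i)})$ and
$$(X_i,Z_i)=f_i(S_i,V_i),\qquad Y_i=g_i(S_i,X_i,Z_i,U_i).\tag{4}$$

Given the earlier triples, $(X_i,Y_i,Z_i)$ has law $\gamma_i(\cdot\mid S_i)$. In particular, $(X_i,Y_i)$ has conditional law $\pi_i(\cdot\mid X_{P(i)},Y_{P(i)})$, which does not involve $Z$. The tower property gives $(X,Y)\sim\pi$. In the same way, $(Y,Z)\sim\rho$.

**Step 3. Freeze its noise.** Fix $u\in[0,1]^n$, and let $(X^u,Y^u,Z^u)$ be given by (4) with $u$ in place of $U$. We claim that the law of $(X^u,Z^u)$ belongs to $\Pi_G^{bc}(\mu,\eta)$.

Fix $i$. *Since $G$ is transitively closed*, the equations
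$$Y_j^u=g_j\big(X^u_{P(j)},Y^u_{P(j)},Z^u_{P(j)},X_j^u,Z_j^u,u_j\big),\qquad j\in P(i),$$
involve only vertices of $P(i)$. Substituting them in increasing order of $j$ gives a Borel map $h_i^u$ such that
$$Y^u_{P(i)}=h_i^u\big(X^u_{P(i)},Z^u_{P(i)}\big).$$

The pairs $(X_j^u,Z_j^u)_{j<i}$ are functions of $V_1,\dots,V_{i-1}$, so they are independent of $V_i$. By (4), the conditional law of $(X_i^u,Z_i^u)$ given these pairs is therefore the kernel
$$(x_{P(i)},z_{P(i)})\ \longmapsto\ \kappa_i\big(\cdot\mid x_{P(i)},\,h_i^u(x_{P(i)},z_{P(i)}),\,z_{P(i)}\big),$$
evaluated at $(X^u_{P(i)},Z^u_{P(i)})$. By (3), this kernel has marginals $\mu_i(\cdot\mid x_{P(i)})$ and $\eta_i(\cdot\mid z_{P(i)})$. The Lemma now proves the claim.

**Step 4. Average.** By the claim, the independence of $U$ and $V$, and Tonelli's theorem,
$$W_{G,p}(\mu,\eta)^p\le\int_{[0,1]^n}\mathbb E\,d(X^u,Z^u)^p\,du=\mathbb E\,d(X,Z)^p.$$
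Minkowski's inequality and Step 2 then give
$$W_{G,p}(\mu,\eta)\le\|d(X,Y)\|_{L^p}+\|d(Y,Z)\|_{L^p}=\|d\|_{L^p(\pi)}+\|d\|_{L^p(\rho)}.$$
Taking the infimum over $\pi$ and $\rho$ proves the triangle inequality. ∎

## 4. Proof of (b)

If $G$ is not transitively closed, it has edges $a\to b\to c$ and no edge $a\to c$. Give every other vertex a one-point state space. Those coordinates drop out of all the definitions, so we may assume that $G$ is $1\to2\to3$.

Let $\mathcal X=\{0,1\}^3$, write $\oplus$ for addition modulo 2, and consider the bijection
$$T(x)=(x_1,\ x_2,\ x_3\oplus x_1x_2).$$
Let $d(x,x')$ be the Hamming distance between $T(x)$ and $T(x')$. For independent fair bits $A,B$, let $\mu,\nu,\eta$ be the laws of
$$X=(A,0,B),\qquad Y=(A,A,A\oplus B),\qquad Z=(A,1,A\oplus B).$$
In each vector the third coordinate is independent of the first two, so all three laws are $G$-compatible.

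*The two short sides.* We have
$$Y=(X_1,X_1,X_3\oplus Y_2),\qquad X=(Y_1,0,Y_3\oplus Y_2),$$
$$Z=(Y_1,1,Y_3),\qquad Y=(Z_1,Z_1,Z_3).$$
So the laws of $(X,Y)$ and $(Y,Z)$ satisfy (1) in both directions, with Dirac kernels. Moreover,
$$T(X)=(A,0,B),\qquad T(Y)=(A,A,B),\qquad T(Z)=(A,1,B).$$
Thus $d(X,Y)=A$ and $d(Y,Z)=1-A$, and hence
$$W_{G,p}(\mu,\nu)+W_{G,p}(\nu,\eta)\le2\cdot2^{-1/p}.$$

*The long side.* Let $(X',Z')$ have any law in $\Pi_G^{bc}(\mu,\eta)$. The pair $(X_2',Z_2')=(0,1)$ is constant. By (2), the pair $(X_3',Z_3')$ is therefore independent of the fair bit $Z_1'$.

The vectors $T(X')$ and $T(Z')$ always differ in the second coordinate. They differ in the third exactly when $X_3'\oplus Z_3'\oplus Z_1'=1$, which has probability $1/2$. Hence
$$W_{G,p}(\mu,\eta)^p\ge\frac{1+2^p}{2}>\big(2\cdot2^{-1/p}\big)^p,$$
and the triangle inequality fails for every $p\in[1,\infty)$. ∎

**Remark.** No smaller space gives a counterexample. If $\mathcal X$ has fewer than eight points, at most two of its factors have more than one point. The other vertices can be deleted, and every DAG on at most two vertices is transitively closed, so (a) applies.
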